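\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\mathrm{rank}\,}

\begin{document}
\title{Watkins' conjecture for quadratic twists by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esparza-Lozano and Pasten proved Watkins' conjecture for the twists of an elliptic curve with a rational point of order $2$ by quadratic discriminants with many prime factors. We give a simpler proof, with a smaller threshold, in which the theorem of Pythagoras replaces the Rankin--Selberg method. With another threshold, the point of order $2$ is not needed.
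\end{abstract}

\maketitle

\section{Modular degrees and quadratic twists}

Let $E$ be an elliptic curve over $\Q$ and let $N$ be its conductor. By modularity \cite{Wiles, TW, BCDT}, there are non-constant $\Q$-morphisms $X_0(N)\to E$ taking $i\infty$ to the origin. Fix one of least degree and call it $\phi_E$. Its degree $m_E$ is the \emph{modular degree} of $E$. The computations in \cite{Watkins} led to the following prediction.

\begin{conjecture}[Watkins] If $E(\Q)$ has rank $r$, then $2^r$ divides $m_E$.
\end{conjecture}

See \cite{BKP} for an overview, and \cite{HK, KS} for recent cases. This note concerns the twists $E^{(D)}$ of a fixed curve by fundamental discriminants $D$. We write $v_p$ for the $p$-adic valuation, $\omega(n)$ for the number of primes dividing $n$, and $c_E$ for the Manin constant (see Section \ref{SecManin}).

\begin{theorem}\label{ThmMain} Suppose that $E$ has a rational point of order $2$ and that no quadratic twist of $E$ has conductor less than $N$. Then $E^{(D)}$ satisfies Watkins' conjecture for every fundamental discriminant $D$ such that
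$$
\omega(D)\ge 4+3\omega(2N)-v_2(m_E/c_E^2).
$$
\end{theorem}

Esparza-Lozano and Pasten \cite[Theorem 1.2]{EP} proved this with $6+5\omega(N)$ in place of $4+3\omega(2N)$. Since $N>1$, we have
$$
4+3\omega(2N)\le 7+3\omega(N)<6+5\omega(N),
$$
so Theorem \ref{ThmMain} contains their theorem.

The plan of the proof is theirs: a new odd prime in $D$ adds at least $3$ to a lower bound for $v_2(m_{E^{(D)}})$, but only $2$ to an upper bound for the rank. What we simplify is the lower bound, which is where the difficulty lies. In \cite{EP}, and also in Caro's refinement for prime power conductors \cite{Caro}, it rests on two substantial results. One is Delaunay's formula for the Petersson norm of a twist \cite{Delaunay}, obtained from the Rankin--Selberg method and the local factors of the symmetric square $L$-function (see also \cite{Watkins}). The other is Pal's case-by-case determination of the minimal discriminant of a twist \cite{Pal}, which enters through a formula for the Faltings height.

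We use neither of them. The norm is computed from the remark that cusp forms supported on different residue classes are orthogonal, and the computation is the same for $p=2$ as for odd primes. Heights and discriminant tables are replaced by one change of variables. Apart from modularity and textbook facts, the only result that we quote is the integrality of the Manin constant.

A short additional argument removes the hypothesis on torsion. It plays no part in the proof of Theorem \ref{ThmMain}.

\begin{theorem}\label{ThmAll} For every elliptic curve $E$ over $\Q$ there is a constant $\kappa(E)$ such that $E^{(D)}$ satisfies Watkins' conjecture for all fundamental discriminants $D$ with $\omega(D)\ge\kappa(E)$.
\end{theorem}

For curves without rational $2$-torsion, the conjecture is obtained in \cite{BKP} for almost all twists, assuming the generalized Riemann hypothesis and the conjecture of Birch and Swinnerton-Dyer. Statements of that kind can also be deduced from Smith's theorem that almost all twists have rank at most $1$ \cite{Smith}. Theorem \ref{ThmAll} differs in allowing no exceptions once $\omega(D)$ is large.

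\section{Preliminaries}

From now on $D$ is a fundamental discriminant (we allow $D=1$), $\chi$ is its character modulo $|D|$, and $d$ is the squarefree integer with $D\in\{d,4d\}$. We put $E'=E^{(D)}$ and let $N'$ be its conductor. The newform of $E$ is $f_E=\sum a_nq^n$, where $q=\exp(2\pi i z)$ and $z=x+iy$ lies in the upper half plane $\hfrak$. We also put $f_\chi=\sum\chi(n)a_nq^n$.

\subsection{Period area} Let $\eta_E$ be the invariant differential of a global minimal Weierstrass equation of $E$, and let $A(E)=\frac{i}{2}\int_{E(\C)}\eta_E\wedge\overline{\eta_E}$.

\begin{lemma}[Area of a twist]\label{LemmaArea} There is a non-zero integer $u$ with $A(E)/A(E')=u^2/(4|d|)$.
\end{lemma}
\begin{proof} Completing the square in a minimal equation of $E'$ gives $y^2=4x^3+b_2x^2+2b_4x+b_6$, with $b_i\in\Z$ and $\eta_{E'}=dx/y$. Over $\C$, the substitution $X=4dx$, $Y=4d\sqrt d\,y$ turns this into
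$$
Y^2=X^3+db_2X^2+8d^2b_4X+16d^3b_6,
$$
which is an integral equation for the twist of $E'$ by $d$, that is, for $E$. Thus $\eta_E=u\,dX/(2Y)$, where $u\in\Q^\times$ and $u^{12}$ is the discriminant of this equation divided by the minimal one. Hence $u\in\Z$. Finally, $dX/(2Y)=\eta_{E'}/(2\sqrt d)$.
\end{proof}

\subsection{Petersson product} Let $\Scal$ be the space of weight $2$ cusp forms for all congruence subgroups of $SL_2(\Z)$. If $g,h\in\Scal$ are forms for $\Gamma$, we set
$$
\langle g,h\rangle=\frac{1}{[SL_2(\Z):\pm\Gamma]}\int_{\Gamma\backslash\hfrak}g(z)\overline{h(z)}\,dx\,dy,\qquad \|h\|^2=\langle h,h\rangle .
$$
This does not depend on $\Gamma$. The weight $2$ action of $GL_2^+(\Q)$ on $\Scal$ is unitary, by a change of variables, because conjugate groups have the same hyperbolic covolume (see \cite[Section III.5]{Koblitz}). We only need this for the maps $h(z)\mapsto h(z+1/M)$ and $h(z)\mapsto Mh(Mz)$, with $M$ a positive integer.

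For $h=\sum\alpha_nq^n\in\Scal$ and $r\in\Z/M\Z$, the series
$$
\sum_{n\equiv r\bmod M}\alpha_nq^n=\frac1M\sum_{j\bmod M}e^{-2\pi i rj/M}\,h(z+j/M)
$$
belongs to $\Scal$, and translation by $1/M$ multiplies it by $e^{2\pi i r/M}$. Distinct eigenspaces of a unitary operator are orthogonal. Therefore:
\begin{equation}\label{EqnOrth}
\text{\emph{forms supported on disjoint sets of residue classes modulo $M$ are orthogonal.}}
\end{equation}

\begin{lemma}[Norm of a twist]\label{LemmaNorm} We have $\|f_\chi\|^2=\|f_E\|^2\prod_{p\mid D}\lambda_p$, where
$$
\lambda_p=\frac{p^2-a_p^2}{p^2}\quad\text{if }p\mid N,\qquad\qquad
\lambda_p=\frac{(p-1)\left((p+1)^2-a_p^2\right)}{p^2(p+1)}\quad\text{if }p\nmid N.
$$
\end{lemma}
\begin{proof} By \eqref{EqnOrth}, changing the signs of the coefficients on some residue classes modulo $|D|$ does not change the norm. So $f_\chi$ has the same norm as $\sum_{(n,D)=1}a_nq^n$. We reach the latter form from $f_E$ by removing one prime at a time. Thus it suffices to prove that $\|g\|^2=\lambda_p\|h\|^2$ when $p\nmid M$ and
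$$
h=\sum_{(n,M)=1}a_nq^n,\qquad g=\sum_{(n,pM)=1}a_nq^n .
$$
Divide both forms by $\|h\|$, so that $\|h\|=1$, and let $V$ be the isometry $Vh(z)=ph(pz)$. By \eqref{EqnOrth} modulo $p$, the form $g$ is orthogonal to $Vh$ and to $V^2h$.

If $p\mid N$, the Hecke relation $a_{pn}=a_pa_n$ says that $ph=pg+a_pVh$. Hence $p^2=p^2\|g\|^2+a_p^2$, as required.

If $p\nmid N$, the Hecke relation $a_{pn}=a_pa_n-pa_{n/p}$ (with $a_{n/p}=0$ for $p\nmid n$) says that
$$
ph=pg+(a_pVh-V^2h).
$$
Let $\rho=\Re\langle h,Vh\rangle=\Re\langle V^2h,Vh\rangle$. Pairing the last identity with $Vh$, and taking its squared norm, we get respectively
$$
p\rho=a_p-\rho,\qquad p^2=p^2\|g\|^2+a_p^2-2a_p\rho+1 .
$$
So $\rho=a_p/(p+1)$, and then $p^2\|g\|^2=p^2-1-a_p^2(p-1)/(p+1)=p^2\lambda_p$.
\end{proof}

The formula is essentially Delaunay's \cite[Theorem 1]{Delaunay}; only the proof is different. The closest elementary computation that we know is due to Schulze-Pillot and Yenirce \cite{SY}. They evaluate $\langle f(mz),f(nz)\rangle$ for a newform $f$ by means of trace operators, and the numbers $\lambda_p$ occur as squared norms in their orthogonal bases of oldforms. The last step above is also the familiar Yule--Walker calculation for an autoregressive process.

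\subsection{Conductor} We recall two standard local facts. If $p\nmid D$, twisting by $D$ preserves the exponent of the conductor at $p$ and multiplies $a_p$ by $\chi(p)$. If $p\mid D$ and $p^2\nmid N$, then $E'$ has additive reduction at $p$, that is, $p^2\mid N'$. (Inertia at $p$ acts unipotently on the $\ell$-adic Tate module of $E$ for $\ell\ne p$, so it fixes no non-zero vector after a ramified twist.)

\begin{lemma}[Level of a twist]\label{LemmaLevel} Suppose that no quadratic twist of $E$ has conductor less than $N$. Then $N\mid N'$, we have $p^2\mid N'$ for every prime $p\mid D$, and $f_{E'}=f_\chi$.
\end{lemma}
\begin{proof} Let $p\mid D$ and twist $E$ by the $p$-component of $\chi$ alone. The resulting conductor agrees with $N$ away from $p$ and with $N'$ at $p$, so $v_p(N')\ge v_p(N)$ by minimality. Hence $N\mid N'$, and $p^2\mid N'$ whether or not $p^2\mid N$. It follows that $f_{E'}$ and $f_\chi$ both have Euler factor $1$ at each $p\mid D$. Their other Euler factors agree by the first local fact.
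\end{proof}

\subsection{Manin constant}\label{SecManin} The constant $c_E$ is defined, up to sign, by $\phi_E^*\eta_E=2\pi i\,c_Ef_E(z)\,dz$. It is a non-zero integer for every elliptic curve over $\Q$. This is \cite[Proposition 2]{Edixhoven} for optimal curves, and the general case follows because an isogeny pulls back a minimal differential to an integer multiple of a minimal differential. Integrating $\frac i2\phi_E^*(\eta_E\wedge\overline{\eta_E})$ over $X_0(N)(\C)$ gives the classical identity
\begin{equation}\label{EqnDeg}
m_EA(E)=4\pi^2c_E^2\,\|f_E\|^2\cdot N\prod_{p\mid N}\frac{p+1}{p},
\end{equation}
in which $N\prod_{p\mid N}(p+1)/p$ is the index of $\Gamma_0(N)$ in $SL_2(\Z)$.

\section{Application to Watkins' conjecture}

Let $P$ be the set of primes that divide $D$ but not $2N$, and let $t=\#P$, so that $t\ge\omega(D)-\omega(2N)$. We abbreviate $\mu=v_2(m_E/c_E^2)$. We first recover the estimate of \cite[Lemma 3.1]{EP}.

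\begin{proposition}\label{PropLower} If no quadratic twist of $E$ has conductor less than $N$, then
$$
v_2(m_{E'})\ge\mu-4+\sum_{p\in P}v_2\bigl((p-1)(p+1-a_p)(p+1+a_p)\bigr).
$$
\end{proposition}
\begin{proof} Divide \eqref{EqnDeg} for $E'$ by \eqref{EqnDeg} for $E$. By Lemmas \ref{LemmaArea}, \ref{LemmaNorm} and \ref{LemmaLevel},
$$
m_{E'}=\frac{m_E}{c_E^2}\cdot\frac{(uc_{E'})^2}{4|d|}\cdot\frac{N'}{N}
\prod_{\substack{p\mid D\\ p\mid N}}\frac{p^2-a_p^2}{p^2}
\prod_{\substack{p\mid D\\ p\nmid N}}\frac{(p-1)(p+1-a_p)(p+1+a_p)}{p^3}.
$$
Here $uc_{E'}$ and $N'/N$ are integers, $v_2(4d)\le3$, and the factors indexed by odd primes have odd denominators. It remains to see that, for even $D$, the factor indexed by $2$ times $N'/N$ has valuation at least $-1$. If $4\mid N$, this factor is $1$ because $a_2=0$. Otherwise its displayed denominator is $2^{3-v_2(N)}$, while $v_2(N'/N)\ge2-v_2(N)$.
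\end{proof}

For a finite set of primes $S$, let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. Let $C$ be an elliptic curve over $\Q$, and suppose that $S$ contains $2$ and the primes of bad reduction of $C$. The proof of the weak Mordell--Weil theorem \cite[Sections VIII.1, VIII.2 and X.4]{Silverman} shows that $H^1(G_S,C[2])$ is finite and gives an injection
\begin{equation}\label{EqnKummer}
C(\Q)/2C(\Q)\hookrightarrow H^1(G_S,C[2]).
\end{equation}
A crude form of the classical descent bound is enough for us. All dimensions are over $\F_2$.

\begin{lemma}\label{LemmaRank} With $C$ and $S$ as above, if $C$ has a rational point of order $2$, then $\rk C(\Q)\le2\,\#S$.
\end{lemma}
\begin{proof} The point gives an exact sequence $0\to\F_2\to C[2]\to\F_2\to0$, and hence an exact sequence
$$
0\to\F_2\to C(\Q)[2]\to\F_2\to H^1(G_S,\F_2)\to H^1(G_S,C[2])\to H^1(G_S,\F_2).
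$$
The group $H^1(G_S,\F_2)$ is spanned by the square classes of $-1$ and of the primes in $S$, so it has dimension $\#S+1$. Therefore $\dim H^1(G_S,C[2])\le2\,\#S+\dim C(\Q)[2]$. The left side of \eqref{EqnKummer} has dimension $\rk C(\Q)+\dim C(\Q)[2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}] For $p\in P$, the point of order $2$ keeps its order modulo $p$, so $p+1-a_p=\#E(\F_p)$ is even. Then $p+1+a_p$ is even, and so is $p-1$. Proposition \ref{PropLower} gives $v_2(m_{E'})\ge\mu-4+3t$. Lemma \ref{LemmaRank}, applied to $E'$ and the primes dividing $2ND$, gives $\rk E'(\Q)\le2\omega(2N)+2t$; it applies because $E'[2]\simeq E[2]$. Subtracting,
\[
v_2(m_{E'})-\rk E'(\Q)\ \ge\ t+\mu-4-2\omega(2N)\ \ge\ \omega(D)+\mu-4-3\omega(2N)\ \ge\ 0. \qedhere
\]
\end{proof}

For Theorem \ref{ThmAll} we replace Lemma \ref{LemmaRank} by a count of ramified classes, as is usual in the study of Selmer groups of twists (compare \cite{MR}).

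\begin{proof}[Proof of Theorem \ref{ThmAll}] Replacing $E$ by a fixed twist changes the number of prime factors of the twisting discriminant by a bounded amount. So we may assume that no quadratic twist of $E$ has conductor less than $N$. Let $S$ be the set of primes dividing $2N$, let $b=\dim H^1(G_S,E[2])$, and for $p\in P$ let $e_p=\dim E(\F_p)[2]$.

For $p\in P$, an inertia group $I_p$ of $\Q_p$ acts trivially on $E[2]$ and has exactly one open subgroup of index $2$. Hence the restriction to $I_p$ of a class in $H^1(G_{S\cup P},E[2])$ is a Frobenius-invariant element of $\mathrm{Hom}(I_p,E[2])\simeq E[2]$, and it lies in a space of dimension $e_p$. A class for which all these restrictions vanish comes from $H^1(G_S,E[2])$. Since $E'[2]\simeq E[2]$, the injection \eqref{EqnKummer} yields
$$
\rk E'(\Q)\le b+\sum_{p\in P}e_p .
$$
On the other hand, $2^{1+e_p}$ divides $(p-1)\,\#E(\F_p)$, so Proposition \ref{PropLower} yields
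$$
v_2(m_{E'})\ge\mu-4+t+\sum_{p\in P}e_p .
$$
We may therefore take $\kappa(E)=4+b+\omega(2N)-\mu$.
\end{proof}

\end{document}
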